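\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bC{{\mathbb{C}}}
\def\cB{{\mathcal{B}}}

\begin{document}

\title[Distance to nilpotents of a given order]{On the distance from an operator to nilpotents of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Hilbert space contraction $T$ with $\lVert T^n\rVert\leq\varepsilon^n$ lies within $3\sqrt{\varepsilon}$ of the set of operators $N$ with $N^n=0$.
The bound depends neither on $n$ nor on the dimension, which settles a conjecture of D.A. Herrero.
We obtain a similar bound for arbitrary polynomial equations, and we also prove Herrero's conjecture on the distance from a normal operator to this set.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
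In this note, $H$ is a nonzero complex Hilbert space of finite or infinite dimension, and $n$ is a positive integer.
For $T$ in the algebra $\cB(H)$ of bounded operators, we put
\[
\nu_n(T)=\inf\{\lVert T-N\rVert\mid N\in\cB(H),\ N^n=0\},\qquad r_n(T)=\lVert T^n\rVert^{1/n}.
\]
Each of these quantities vanishes exactly when $T^n=0$.
Both are at most $\lVert T\rVert$, both are multiplied by $\lvert\lambda\rvert$ when $T$ is multiplied by $\lambda\in\bC$, and both equal $1$ at $T=I$.
As $n\to\infty$, $r_n(T)$ tends to the spectral radius of $T$.

The number $r_n(T)$ is explicit, while $\nu_n(T)$ is seldom known.
This raises the following question:
If $T$ is a contraction and $r_n(T)$ is small, must $\nu_n(T)$ be small, uniformly in $n$?
A limiting form of it is Halmos's seventh problem \cite{Hal}, which asks whether every quasinilpotent operator is a norm limit of nilpotents.
Apostol, Foia\c{s} and Voiculescu \cite{AFV} showed that it is, and Apostol and Salinas \cite{AS} bounded $\inf_n\nu_n(T)$ by the spectral radius.
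In these results the order of the approximant is allowed to grow.
For a fixed order, the qualitative theory goes back to Olsen's lifting theorem \cite{O}.
Herrero \cite[Chapter 2]{Her} proved that contractions satisfy $\nu_n(T)\leq d_n(\lVert T^n\rVert)$ for a function $d_n(t)$ of order $t^{2^{1-n}}$.
He conjectured that a single continuous function $d$ with $d(0)=0$ satisfies
\[
\nu_n(T)\leq d(r_n(T))
\]
for all $n$ and all contractions $T$.
We know of no later estimate that is uniform in $n$.
Our main aim is to prove this conjecture, with $d(\varepsilon)=3\sqrt{\varepsilon}$ (Theorem \ref{t1}).

The same chapter contains a conjecture in the opposite direction.
Herrero found normal $n\times n$ matrices of norm one at distance $O(n^{-1/2})$ from the nilpotents.
He conjectured that $\nu_n(T)\geq cn^{-1/2}$, with an absolute constant $c>0$, for every normal operator $T$ of norm one on any Hilbert space.
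For hermitian matrices the corresponding order is $1/\log n$ \cite{Had}, and for projections exact values are known \cite{Mac, Mo, IM}.
We prove the conjecture with $c=1$ (Theorem \ref{t4}).
The statements attributed to \cite{Her} are quoted from memory, and so without item numbers; no proof below depends on them.

Our method comes from Mori's solution \cite{Mo} of MacDonald's conjecture on projections.
Mori replaces the nest of projections in Arveson's distance formula by an increasing chain of positive operators, and obtains lower bounds from the norms of its members.
Theorem \ref{t4} follows in the same way.
For upper bounds we use the idea in reverse: we first construct a good chain, and then round it to a nest of the same length on the same space.

The argument gives more than the first conjecture asks for.
Theorem \ref{t2} improves Herrero's exponent $2^{1-n}$ to the optimal $1/n$, with no assumption on $\lVert T\rVert$.
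Theorem \ref{t3} gives one modulus of stability for all polynomial equations at once.

\section{Proofs}
We write $P^\perp=I-P$ for a projection $P$, and $P\wedge Q$ for the projection onto the intersection of the ranges of $P$ and $Q$.
A \emph{nest} is a tuple of projections $0=P_0\leq P_1\leq\cdots\leq P_n=I$.
We use Arveson's distance formula \cite{A} in the form given by Power \cite[Lemma]{P}: the distance from $X\in\cB(H)$ to the set of operators $N$ with $P_{k-1}^\perp NP_k=0$ for all $k$ is $\max_k\lVert P_{k-1}^\perp XP_k\rVert$.

For $p(z)=(z-\mu_1)\cdots(z-\mu_n)$, let $\nu_p(T)$ be the distance from $T$ to the set $\{N\in\cB(H)\mid p(N)=0\}$.
Thus $\nu_p=\nu_n$ when $p(z)=z^n$.
We have
\begin{equation}\label{arv}
\nu_p(T)=\inf\{\max_{1\leq k\leq n}\lVert P_{k-1}^\perp(T-\mu_kI)P_k\rVert\mid (P_0,\ldots,P_n)\text{ is a nest}\}.
\end{equation}
Indeed, $p(N)=0$ if and only if some nest satisfies $P_{k-1}^\perp(N-\mu_kI)P_k=0$ for all $k$.
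(If $p(N)=0$, let $P_k$ project onto the kernel of $(N-\mu_1I)\cdots(N-\mu_kI)$.)
So \eqref{arv} follows from the distance formula with $X=T-\sum_k\mu_k(P_k-P_{k-1})$.

The first lemma constructs the chain.
The operators $B_k$ in its proof are parallel sums in the sense of Anderson and Duffin \cite{AD}.
When all $\mu_k$ are zero, they are the minimal costs in a standard linear-quadratic control problem.

\begin{lemma}\label{l1}
Let $T\in\cB(H)$ and $\mu_1,\ldots,\mu_n\in\bC$, and put $T_k=T-\mu_kI$.
Assume that $\lVert T_1\cdots T_n\rVert\leq1$ and $\lvert\mu_j-\mu_k\rvert\leq\beta$ for all $j,k$.
Then there are operators $B_1\geq B_2\geq\cdots\geq B_n\geq0$ with $B_n\leq I$ such that the increasing chain $A_0=0$, $A_k=(I+B_k)^{-1}$ satisfies
\[
T_k^*(I-A_{k-1})T_k\leq(1+\beta)^2B_k\qquad(1\leq k\leq n).
\]
\end{lemma}
\begin{proof}
Put $L_0=I$ and $L_j=T_1\cdots T_j$.
Define $B_k$ by
\[
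\langle B_kx,x\rangle=\inf\Big\{\sum_{j=1}^k\lVert L_jx_j\rVert^2\ \Big|\ x_1+\cdots+x_k=x\Big\}.
\]
The right-hand side is the squared distance in $H^k$ from $(L_1x,0,\ldots,0)$ to a fixed linear subspace, so it is a bounded positive quadratic form in $x$.
The definition shows that $B_k$ decreases with $k$, and that $B_n\leq L_n^*L_n\leq I$.

For $B\geq0$ and $y\in H$, the minimum of $\lVert u\rVert^2+\langle B(y-u),y-u\rangle$ over $u\in H$ is $\langle(I-(I+B)^{-1})y,y\rangle$.
Hence
\begin{equation}\label{par}
\langle(I-A_{k-1})y,y\rangle=\inf\Big\{\sum_{j=0}^{k-1}\lVert L_jy_j\rVert^2\ \Big|\ y_0+\cdots+y_{k-1}=y\Big\}.
\end{equation}
This also holds for $k=1$.
Given $x=x_1+\cdots+x_k$, set
\[
y_0=T_1x_1,\qquad y_j=T_{j+1}x_{j+1}+(\mu_j-\mu_k)x_j\quad(1\leq j\leq k-1).
\]
Since $T_k=T_j+(\mu_j-\mu_k)I$, we have $y_0+\cdots+y_{k-1}=T_kx$.
Moreover, $L_0y_0=L_1x_1$ and $L_jy_j=L_{j+1}x_{j+1}+(\mu_j-\mu_k)L_jx_j$ for $j\geq1$.
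The triangle inequality in $H^k$ gives
\[
\sum_{j=0}^{k-1}\lVert L_jy_j\rVert^2\leq(1+\beta)^2\sum_{j=1}^k\lVert L_jx_j\rVert^2.
\]
Now apply \eqref{par} to $y=T_kx$ and take the infimum over the decompositions of $x$.
\end{proof}

To see the connection with \cite{Mo}, let all $\mu_k$ and $\beta$ be zero, and replace the last member $A_n$ of the chain by $I$.
Lemma \ref{l1} then gives $\lVert(I-A_{k-1})^{1/2}TA_k^{1/2}\rVert\leq1$ for all $k$.
The map $Vx=((A_k-A_{k-1})^{1/2}x)_{k=1}^n$ is an isometry from $H$ into $H^n$, and the coordinate nest of $H^n$ satisfies $V^*P_kV=A_k$.
As in \cite[Lemmas 1 and 2]{Mo}, it follows that
\[
\lVert P_{k-1}^\perp VTV^*P_k\rVert=\lVert(I-A_{k-1})^{1/2}TA_k^{1/2}\rVert\leq1.
\]
So $\nu_n(T\oplus0)\leq r_n(T)$ whenever the zero summand is large enough.

The remaining difficulty is to stay in $H$, because spectral projections of the different $A_k$ need not be nested.
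We add them one at a time, somewhat as in Cuculescu's construction \cite{Cu}.
Geometrically spaced thresholds keep the errors from accumulating.

\begin{lemma}\label{l2}
Let $B_1\geq\cdots\geq B_n\geq0$ with $B_n\leq I$, and put $A_0=0$, $A_k=(I+B_k)^{-1}$.
Assume that $X_1,\ldots,X_n\in\cB(H)$ satisfy $\lVert X_k\rVert\leq M$ and $X_k^*(I-A_{k-1})X_k\leq B_k$ for all $k$.
Then there is a nest with $\lVert P_{k-1}^\perp X_kP_k\rVert\leq3\sqrt{M}$ for all $k$.
\end{lemma}
\begin{proof}
If $M\leq9$, then $M\leq3\sqrt M$ and any nest will do.
Let $M>9$, and put
\[
s=1/M,\qquad c=1/(1-s),\qquad t_k=s^{n-k}.
\]
Let $Q_k$ be the spectral projection of $B_k$ for the interval $[0,t_k]$.
Define
\[
P_0=0,\qquad P_k=P_{k-1}+Q_k\wedge P_{k-1}^\perp.
\]
Since $B_n\leq I$, we have $Q_n=I$, and so $P_n=I$.
We claim that, for $1\leq k\leq n$,
\begin{equation}\label{ind}
P_kB_kP_k\leq ct_kP_k\quad\text{and}\quad\lVert P_k^\perp Q_k\rVert\leq\sqrt{cs}.
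\end{equation}

This is clear for $k=1$, where $P_1=Q_1$.
Let $k\geq2$, and assume \eqref{ind} for $k-1$.
From $B_k\leq B_{k-1}$ and $t_{k-1}=st_k$ we get
\begin{equation}\label{slack}
\langle B_kx,x\rangle\leq cst_k\lVert x\rVert^2\qquad(x\in P_{k-1}H).
\end{equation}
If $x\in P_{k-1}H$ and $y\in(Q_k\wedge P_{k-1}^\perp)H$, then $x\perp y$, and so
\[
\lVert B_k^{1/2}(x+y)\rVert\leq\sqrt{t_k}\,(\sqrt{cs}\,\lVert x\rVert+\lVert y\rVert)\leq\sqrt{t_k(cs+1)}\,\lVert x+y\rVert.
\]
As $cs+1=c$, this is the first half of \eqref{ind}.

For the second half, take a unit vector $x\in P_{k-1}H$ and put $u=Q_kx$.
The inequality $t_kQ_k^\perp\leq B_k$ and \eqref{slack} give $1-\lVert u\rVert^2=\lVert Q_k^\perp x\rVert^2\leq cs$.
Since $x\in P_kH$,
\[
\lVert P_k^\perp u\rVert^2\leq\lVert u\rVert^2-\lvert\langle u,x\rangle\rvert^2=\lVert u\rVert^2(1-\lVert u\rVert^2)\leq cs\lVert u\rVert^2.
\]
Thus $P_k^\perp$ has norm at most $\sqrt{cs}$ on the closure of $Q_kP_{k-1}H$.
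The orthogonal complement of this subspace in $Q_kH$ is $(Q_k\wedge P_{k-1}^\perp)H$, on which $P_k^\perp$ vanishes.
This proves \eqref{ind}.

Now let $x\in P_kH$ be a unit vector.
If $k=1$, then $\lVert X_1x\rVert^2\leq\langle B_1x,x\rangle\leq c<9M$.
If $k\geq2$, functional calculus gives $Q_{k-1}^\perp\leq(1+t_{k-1})t_{k-1}^{-1}(I-A_{k-1})$.
Using $t_{k-1}\leq s$ and \eqref{ind}, we obtain
\[
\lVert Q_{k-1}^\perp X_kx\rVert^2\leq\frac{1+s}{t_{k-1}}\langle B_kx,x\rangle\leq(1+s)cM.
\]
Therefore,
\[
\lVert P_{k-1}^\perp X_kx\rVert\leq\lVert P_{k-1}^\perp Q_{k-1}\rVert M+\lVert Q_{k-1}^\perp X_kx\rVert\leq(1+\sqrt{1+s})\sqrt{cM}.
\]
The right-hand side is less than $3\sqrt M$, because $s<1/9$ and $c<9/8$.
\end{proof}

\begin{theorem}\label{t1}
Every $T\in\cB(H)$ satisfies $\nu_n(T)\leq3\sqrt{\lVert T\rVert\,r_n(T)}$.
In particular, if $\lVert T\rVert\leq1$ and $\lVert T^n\rVert\leq\varepsilon^n$, then $\nu_n(T)\leq3\sqrt\varepsilon$.
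\end{theorem}
\begin{proof}
There is nothing to prove if $T^n=0$.
Otherwise, we may assume by homogeneity that $r_n(T)=1$.
Apply Lemma \ref{l1} with $\mu_1=\cdots=\mu_n=0$ and $\beta=0$, and then Lemma \ref{l2} with $X_k=T$ and $M=\lVert T\rVert$.
The conclusion follows from \eqref{arv}.
\end{proof}

Letting $n\to\infty$ for a quasinilpotent $T$, we recover the answer to Halmos's problem.
We next remove the dependence on $\lVert T\rVert$, at the cost of a factor polynomial in $n$.
The proof starts with Rota's renorming \cite{R}.

\begin{theorem}\label{t2}
Every $T\in\cB(H)$ satisfies $\nu_n(T)\leq110\,n^2\,r_n(T)$.
\end{theorem}
\begin{proof}
We may assume that $n\geq2$ and $r_n(T)=(10n)^{-2}$.
We must then show that $\nu_n(T)\leq1.1$.
The series $G=\sum_{j\geq0}T^{*j}T^j$ converges in norm, and
\[
G\geq I,\qquad T^*GT=G-I,\qquad T^{*n}GT^n\leq\lVert T^n\rVert^2G.
\]
Hence $R=G^{1/2}TG^{-1/2}$ satisfies $R^*R=I-G^{-1}$ and $r_n(R)\leq(10n)^{-2}$.
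In particular, $R$ is a contraction.
By Theorem \ref{t1}, there is $N$ with $N^n=0$ and $\lVert R-N\rVert\leq\eta:=1/(3n)$.

Put $S=\sum_{j=0}^{n-1}N^j(I-RR^*)R^{*j}$.
Since $N^n=0$, we have
\begin{equation}\label{stein}
S=NSR^*+I-RR^*,
\end{equation}
that is, $S-I=N(S-I)R^*+(N-R)R^*$.
Iterating this $n$ times gives
\[
\lVert S-I\rVert=\Big\lVert\sum_{j=0}^{n-1}N^j(N-R)R^{*(j+1)}\Big\rVert\leq(1+\eta)^n-1\leq e^{1/3}-1<\frac25.
\]
So $S$ is invertible with $\lVert S^{-1}\rVert\leq5/3$, and $\lVert NS-R\rVert\leq\frac25(1+\eta)+\eta\leq19/30$.
Multiplying \eqref{stein} on the right by $R$ and using $R^*R=I-G^{-1}$, we find
\[
NS-SR=(NS-R)G^{-1}.
\]
The operator $N'=G^{-1/2}S^{-1}NSG^{1/2}$ therefore satisfies $(N')^n=0$ and
\[
N'-T=G^{-1/2}S^{-1}(NS-R)G^{-1/2}.
\]
As $G\geq I$, we conclude that $\lVert N'-T\rVert\leq19/18<1.1$.
\end{proof}

The example $T=\varepsilon I$ shows that the power $1/n$ of $\lVert T^n\rVert$ in Theorem \ref{t2} cannot be increased.
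We do not know whether $110\,n^2$ can be replaced by an absolute constant.
Nor do we claim that the exponent $1/2$ in Theorem \ref{t1}, or the exponent $1/4$ below, is optimal.
\medskip

We turn to general polynomials.
We need Cartan's lemma \cite[Lecture 11]{L}: if $p$ is monic of degree $n$ and $d>0$, then $\{z\mid\lvert p(z)\rvert\leq d^n\}$ is covered by finitely many closed discs whose radii sum to at most $2ed$.

\begin{theorem}\label{t3}
Let $p$ be a monic polynomial of degree $n$ whose zeros lie in the closed unit disc, and let $\varepsilon>0$.
If $\lVert T\rVert\leq1$ and $\lVert p(T)\rVert\leq\varepsilon^n$, then $\nu_p(T)\leq36\,\varepsilon^{1/4}$.
\end{theorem}
\begin{proof}
Let $\mu_1,\ldots,\mu_n$ be the zeros of $p$, and put $d=3\sqrt\varepsilon$ and $\gamma=12d$.
The asserted bound is $6\sqrt\gamma$.
Since $\nu_p(T)\leq\lVert T-\mu_1I\rVert\leq2$, we may assume that $\gamma<1$.
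Then $\varepsilon\leq d/2$.

Enlarge the discs in Cartan's lemma slightly.
Whenever two of them meet, replace them by a disc that contains both and whose radius is the sum of their radii.
As $2e<6$, we arrive at disjoint closed discs $D_1,\ldots,D_l$ of radius at most $6d$ whose interiors cover $\{z\mid\lvert p(z)\rvert\leq d^n\}$.
We discard the discs that miss this set.
By the minimum modulus principle, each remaining disc contains a zero of $p$.
Write $p=p_1\cdots p_l$, where $p_i$ is the monic factor whose zeros are those in $D_i$.

The spectrum of $T$ lies in $\{z\mid\lvert p(z)\rvert\leq\varepsilon^n\}$, hence in the interiors of these discs.
Let $H_i$ be the range of the Riesz projection of $T$ for $D_1\cup\cdots\cup D_i$, and let $H_0=\{0\}$.
Then $T$ is block upper triangular with respect to $H=\bigoplus_i(H_i\ominus H_{i-1})$.
Its diagonal block $S_i$ is a contraction with $\lVert p(S_i)\rVert\leq\varepsilon^n$ and with spectrum in the interior of $D_i$.
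If we replace each $S_i$ by an operator annihilated by $p_i$, we get an operator annihilated by $p$.
So it suffices to prove that $\nu_{p_i}(S_i)\leq6\sqrt\gamma$ whenever $H_i\neq H_{i-1}$.

Fix such an $i$, write $S,D,q$ for $S_i,D_i,p_i$, and let $m=\deg q$.
We first show that $\lVert q(S)\rVert\leq\gamma^m$.
We have $p(z)I-p(S)=(zI-S)h(z)$, where
\[
h(z)=\sum_{k=1}^n\ \prod_{j<k}(z-\mu_j)\prod_{j>k}(S-\mu_jI).
\]
On $D$ we have $\lvert z\rvert\leq1+\gamma<2$, so $\lVert h(z)\rVert\leq\sum_k3^{k-1}2^{n-k}\leq3^n$.
Also, $\lvert q(z)\rvert\leq\gamma^m$ on $D$.
On $\partial D$ we have $\lvert p(z)\rvert>d^n\geq2\varepsilon^n$, so that $\lVert(p(z)I-p(S))^{-1}\rVert\leq2d^{-n}$ and
\[
(zI-S)^{-1}=\frac{h(z)}{p(z)}+\frac{h(z)p(S)}{p(z)}(p(z)I-p(S))^{-1}.
\]
Insert this into $q(S)=(2\pi\sqrt{-1})^{-1}\int_{\partial D}q(z)(zI-S)^{-1}\,dz$.
The first term contributes nothing, because $q/p$ is holomorphic near $D$.
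Since $\varepsilon/d^2=1/9$, the second term gives
\[
\lVert q(S)\rVert\leq6d\cdot\gamma^m\cdot3^n\cdot\frac{\varepsilon^n}{d^n}\cdot\frac{2}{d^n}=3^{-n}\gamma^{m+1}\leq\gamma^m.
\]

The zeros $\lambda_1,\ldots,\lambda_m$ of $q$ are within $\gamma$ of each other.
So Lemma \ref{l1}, with $m$ in place of $n$, applies to the operator $S/\gamma$ and the numbers $\lambda_k/\gamma$ with $\beta=1$.
Lemma \ref{l2} then applies to $X_k=(S-\lambda_kI)/(2\gamma)$ with $M=1/\gamma$.
By \eqref{arv}, we obtain $\nu_q(S)\leq2\gamma\cdot3/\sqrt\gamma=6\sqrt\gamma$.
\end{proof}
\medskip

Finally, we prove the lower bound.
Here we follow \cite{Mo} directly, passing from a nest to the chain $TP_kT^*$ and then to its sequence of norms.

\begin{theorem}\label{t4}
If $TT^*\leq T^*T$, and in particular if $T$ is normal, then $\nu_n(T)\geq\lVert T\rVert/\sqrt n$.
\end{theorem}
\begin{proof}
Take a nest, and put $\alpha=\max_k\lVert P_{k-1}^\perp TP_k\rVert$ and $a_k=\lVert TP_kT^*\rVert=\lVert TP_k\rVert^2$.
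The hypothesis gives
\[
\lVert P_{k-1}T\rVert^2=\lVert P_{k-1}TT^*P_{k-1}\rVert\leq\lVert P_{k-1}T^*TP_{k-1}\rVert=a_{k-1}.
\]
Hence every unit vector $x\in P_kH$ satisfies
\[
\lVert Tx\rVert^2=\lVert P_{k-1}Tx\rVert^2+\lVert P_{k-1}^\perp Tx\rVert^2\leq a_{k-1}+\alpha^2.
\]
Thus $a_k\leq a_{k-1}+\alpha^2$.
Since $a_0=0$ and $a_n=\lVert T\rVert^2$, we get $\lVert T\rVert^2\leq n\alpha^2$, and \eqref{arv} completes the proof.
\end{proof}

Equality holds when $n=2$ and $T$ is a $2\times2$ projection of rank one \cite{Mac}.
The upper bound in the following corollary is Herrero's.
We deduce it from the theorem of Kachkovskiy and Safarov \cite{KS} that, for an absolute constant $C_0$, every square matrix $J$ is within $C_0\lVert J^*J-JJ^*\rVert^{1/2}$ of a normal matrix.

\begin{corollary}
Let $\dim H\geq n\geq2$, and let $\delta_n$ be the infimum of $\nu_n(T)$ over the normal operators $T\in\cB(H)$ of norm one.
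Then $n^{-1/2}\leq\delta_n\leq Cn^{-1/2}$ for an absolute constant $C$.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{t4}.
For the upper bound, let $m=\lfloor n/2\rfloor$, and let $J$ be the weighted shift on $\bC^n$ with weights $(\min\{j,n-j\}/m)^{1/2}$, $1\leq j\leq n-1$.
Then $J^n=0$, $\lVert J\rVert=1$ and $\lVert J^*J-JJ^*\rVert=1/m$.
So some normal matrix is within $C_0/\sqrt m$ of $J$, and after normalization we get a normal matrix of norm one within $2C_0/\sqrt m$ of $J$.
Adding a zero summand to both matrices transfers the example to $H$.
\end{proof}

\end{document}
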